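\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{A short proof of the $\ell^p$ compression formula\\ for relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}

\newtheorem{bthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\maketitle

\begin{abstract}
\noindent Hume proved that for $p>1$ the $\ell^p$ compression exponent of a relatively hyperbolic group is the smallest of the exponents of its peripheral subgroups. We give a short proof of this theorem and of its quantitative form. The embedding has two ingredients. The first is a partition of the group at each scale, of bounded multiplicity, in which every part lies near a single coset. The second is a Whitney average of the closest-point projection to each coset.
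\end{abstract}

\section{Introduction and statement of results}

Much of the interest in embedding groups into Banach spaces comes from Yu's theorem that coarse embeddability into Hilbert space implies the coarse Baum--Connes conjecture \cite{Yu00}. Guentner and Kaminker proposed a way to measure how good such an embedding can be \cite{GK04}. For a finitely generated group $G$ with word metric $d$, the \emph{$\ell^p$ compression exponent} $\alpha_p^*(G)$ is the supremum of those $\alpha\in[0,1]$ for which some map $\phi:G\to\ell^p$ and some $C>0$ satisfy
\[
C^{-1}d(x,y)^\alpha-C\leq\norm{\phi(x)-\phi(y)}\leq Cd(x,y)+C\qquad(x,y\in G).
\]

Hyperbolic groups have exponent $1$ (see \cite{Gal08,Te11}), so one expects the exponent of a relatively hyperbolic group to depend only on its peripheral subgroups. Dadarlat and Guentner proved the qualitative statement for Hilbert space \cite{DG07}, and Dreesen obtained bounds for splittings over finite subgroups \cite{Dr11}. The exact answer is due to Hume \cite{Hu15}, and our purpose is to give a short proof of it.

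\begin{bthm}\label{main} \textup{(cf.\ Corollary \ref{groups})} If a finitely generated group $G$ is hyperbolic relative to finitely generated subgroups $H_1,\dots,H_k$, then
\[
\alpha_p^*(G)=\min_i\alpha_p^*(H_i)\qquad\text{for all }1<p<\infty.
\]
\end{bthm}

We also recover the finer bounds on compression functions in \cite{Hu15}, with Tessera's condition $(C_p)$ in place of the stronger condition $(C_p^c)$ used there.

We know of two earlier proofs. The one in \cite{Hu15} averages over growing families of geodesics to a basepoint. It has to discard cosets that are met deep inside other cosets, to control how the discarded set varies with the family, and to weight the remaining cosets by the time that geodesics spend in them. The second \cite{Hu17} uses the embedding of Mackay and Sisto \cite{MS13} into the product of the coned-off graph and a quasi-tree of spaces \cite{BBF15}. It then embeds the first factor in a product of trees and replaces the second by a tree-graded space. That proof also covers $p=1$, which we do not treat.

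The proof below uses two standard facts about geodesics, stated in Proposition \ref{facts}, and no embedding theorem. For each $R$, we label $x\in G$ by a coset that a geodesic from $x$ to the identity passes after a time comparable to $R$. Only boundedly many labels occur on a ball of radius $R$. The distance functions to the label classes therefore separate any two points that are not near a common coset. Points near a common coset are separated by projecting to it.

The use of one map for small pieces and another for large ones is taken from \cite{Hu15}. Our partition adapts the covers of annuli used to bound asymptotic dimension by Roe \cite{Ro05} and Osin \cite{Os05}. Summing distance functions over dyadic scales goes back to Assouad \cite{As83} and was applied to compression by Gal \cite{Gal08}. The averaging formula is that of Whitney's extension method \cite{Wh34}; compare \cite{LS05}. Other averages of projections to cosets appear in \cite{Hu15,CD20}. What we add is the labelling rule of Lemma \ref{label}, which lets these classical devices do all the remaining work.

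\medskip\noindent{\bf Outline:} Section \ref{prelim} records the facts we quote. Section \ref{relhyp} proves Theorem \ref{main}. Section \ref{spqr}, which is not needed for groups, shows that the same embedding theorem applies to the SPQR graphs of \cite{Hu15}, the most general setting of that paper.

\section{Preliminaries}\label{prelim}

{\bf Notation:} Throughout, $X$ is the vertex set of a connected graph of bounded degree, $d$ is the path metric and $e$ is a basepoint. Balls are closed. The \emph{height} of $x$ is $|x|=d(e,x)$. For each $x$ we fix a geodesic $\gamma_x$ between $e$ and $x$, and $\gamma_x(n)$ is its vertex of height $n$. We are given a countable family $\cP$ of non-empty subsets of $X$, called \emph{pieces}.

We write $u\preceq v$ if $u\leq Cv+C$ for some constant $C$. Direct sums carry the $\ell^p$ norm, so a countable direct sum of subspaces of $\ell^p$ is again isometric to a subspace of $\ell^p$.

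\begin{defn} \textup{\cite{Te11}} A non-decreasing function $f:[0,\infty)\to[0,\infty)$ has \emph{property $(C_p)$} if $\sum_{n\geq1}\frac1n\left(\frac{f(n)}{n}\right)^p<\infty$.
\end{defn}

The terms with $2^j\leq n<2^{j+1}$ add up to at least $2^{-p-1}(f(2^j)/2^j)^p$, so $(C_p)$ implies
\begin{equation}\label{dyadic}
\sum_{j\geq0}\left(\frac{f(2^j)}{2^j}\right)^p<\infty.
\end{equation}

\begin{prop}\label{facts} Let $X$ be a Cayley graph of a group $G$ as in Theorem \ref{main}. Let $\cP$ consist of the left cosets of the $H_i$ and all one-point sets, and let $\pi_Px$ be a point of $P$ closest to $x$. There is an integer $K\geq1$ with the following properties.
\begin{enumerate}
\item[\textup{(G1)}] Each vertex lies in at least one and at most $K$ pieces.
\item[\textup{(G2)}] If $d(\pi_Px,\pi_Py)>K$, then every geodesic from $x$ to $y$ meets $B(\pi_Px,K)$.
\item[\textup{(G3)}] If $v$ is a vertex on one side of a geodesic triangle, then some piece meets $B(v,K)$ and comes within $K$ of one of the other two sides.
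\end{enumerate}
\end{prop}

\begin{proof}
(G1) is clear. The graph $X$ is asymptotically tree-graded with respect to the cosets \cite[Theorem 1.11]{DS05}. For cosets, (G2) is the geodesic case of \cite[Lemma 1.17(1), arXiv numbering]{Si13}, and for one-point pieces it is vacuous.

The \emph{saturation} of a geodesic is its union with all cosets that come within a certain fixed distance of it. By \cite[Corollary 4.27]{DS05}, each side of a geodesic triangle lies in a uniform neighbourhood of the union of the saturations of the other two. This gives (G3); when $v$ is close to one of those sides itself, take the piece $\{v\}$.
\end{proof}

\begin{lem}\label{gate} Assume \textup{(G2)}. A concatenation of at most three geodesics that starts at $x$ and ends within $K$ of $P$ meets $B(\pi_Px,4K)$.
\end{lem}

\begin{proof}
Let $x=x_0,\dots,x_r$ be the endpoints of the geodesics, with $r\leq3$. If $d(\pi_Px_{i-1},\pi_Px_i)\leq K$ for all $i$, then $d(x_r,\pi_Px)\leq K+3K$. Otherwise take the first $i$ for which this fails. By (G2) the $i$-th geodesic passes within $K$ of $\pi_Px_{i-1}$, which is within $2K$ of $\pi_Px$.
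\end{proof}

\section{Relatively hyperbolic spaces}\label{relhyp}

The embedding uses only the following three properties. Each becomes weaker as $L$ increases.

\begin{defn}\label{adm} The triple $(X,\cP,e)$ is \emph{admissible} if there are maps $\pi_P:X\to P$ and a constant $L\geq1$ such that the following hold.
\begin{enumerate}
\item[\textup{(A1)}] For all $x$ and $P$ we have $d(x,\pi_Px)\leq L\,d(x,P)$. Moreover $d(\pi_Px,\pi_Pz)\leq L$ whenever $d(x,z)\leq3+d(x,P)/L$.
\item[\textup{(A2)}] For all $x$ and all $t\geq0$, at most $L(t+1)$ pieces $P$ satisfy both $d(x,P)\leq t$ and $d(\pi_Px,\pi_Pe)>L$.
\item[\textup{(A3)}] For each integer $R\geq1$ there are an integer $m\geq1$ and a family $\cU_R$ of subsets of $X$, each contained in the $LR$-neighbourhood of some piece, such that every vertex lies in at least $m$ members and every ball of radius $R$ meets at most $Lm$ members.
\end{enumerate}
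\end{defn}

For groups, $\cU_R$ will be a partition and $m=1$; other values of $m$ occur only in Section \ref{spqr}. The partition comes from the next lemma. It says that all geodesics from $e$ to a distant ball cross the sphere of radius $n$ near one piece, and it identifies that piece.

\begin{lem}\label{label} Assume \textup{(G1)--(G3)}. Let $0\leq n\leq|y|$ and, among the pieces that meet $B(\gamma_y(n),K)$, let $P$ be one closest to $e$. If $d(x,y)<|y|-n-5K$, then $d(\gamma_x(n),P)\leq27K$.
\end{lem}

\begin{proof}
Let $\sigma$ be a geodesic from $x$ to $y$. All its vertices have height greater than $n+5K$. Put $v=\gamma_y(n)$ and $z=\gamma_x(n)$.

Suppose first that $d(e,P)<n-5K$. Travel from $z$ up $\gamma_x$ to $x$, along $\sigma$ to $y$, and down $\gamma_y$ to $v$. This path stays at height at least $n$ and ends within $K$ of $P$, so $|\pi_Pz|\geq n-4K$ by Lemma \ref{gate}. Since $|\pi_Pe|<n-5K$, (G2) gives a vertex $u$ of $\gamma_x$ between $z$ and $e$ with $d(u,\pi_Pz)\leq K$. Then $n-5K\leq|u|\leq n$, so $d(z,u)\leq5K$ and $d(z,P)\leq6K$.

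Now suppose that $d(e,P)\geq n-5K$. By (G3), some piece $Q$ meets $B(v,K)$ and comes within $K$ of $\gamma_x\cup\sigma$. Put $c=\pi_Qe$. The choice of $P$ gives $n-5K\leq|c|\leq n+K$. By Lemma \ref{gate}, both $\gamma_y$ and $\gamma_x\cup\sigma$ meet $B(c,4K)$. Heights in this ball lie between $n-9K$ and $n+5K$. So the ball misses $\sigma$, and its vertices on $\gamma_y$ and $\gamma_x$ are within $9K$ of $v$ and $z$ respectively. Hence $d(z,v)\leq9K+8K+9K$ and $d(z,P)\leq27K$.
\end{proof}

\begin{prop}\label{rhadm} If \textup{(G1)--(G3)} hold for closest-point projections $\pi_P$, then $(X,\cP,e)$ is admissible.
\end{prop}

\begin{proof}
By (G1) and bounded degree, there is a bound $M$ on the number of pieces that meet a ball of radius $27K$.

(A1) The first inequality is trivial. Suppose that $d(x,z)\leq3+d(x,P)$ and $d(\pi_Px,\pi_Pz)>K$. By (G2), a geodesic from $x$ to $z$ has a vertex $u$ within $K$ of $\pi_Px$. Then $d(x,u)\geq d(x,P)-K$, so $d(u,z)\leq K+3$. Thus $d(z,\pi_Pz)\leq d(z,\pi_Px)\leq2K+3$, and $d(\pi_Px,\pi_Pz)\leq4K+6$.

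(A2) If $d(x,P)\leq t$ and $d(\pi_Px,\pi_Pe)>K$, then by (G2) the piece $P$ comes within $K$ of a vertex of $\gamma_x\cap B(x,t+K)$. There are at most $M(t+K+1)$ such pieces.

(A3) Put $n(y)=R\max\{0,\lfloor|y|/R\rfloor-7K\}$, and let $q(y)$ be the piece chosen in Lemma \ref{label} for $y$ and $n=n(y)$. Let $\cU_R$ be the partition of $X$ into the fibres of $q$. Since $|y|-n(y)<(7K+1)R$, the fibre $q^{-1}(P)$ lies in the $9KR$-neighbourhood of $P$.

As $y$ ranges over a ball $B(x,R)$, the number $n(y)$ takes at most three values, and $q(y)$ meets $B(\gamma_x(n(y)),27K)$. The last claim is clear if $n(y)=0$. Otherwise it follows from Lemma \ref{label}, because $|y|-n(y)-5K\geq7KR-5K>R$. So $B(x,R)$ meets at most $3M$ fibres.
\end{proof}

\begin{rem}
The results quoted for (G2) and (G3) hold in any bounded degree graph that is asymptotically tree-graded with respect to a set of subsets of $X$. After adding the one-point sets, (G1) holds there too. Indeed, distinct pieces intersect in diameter at most some $D$ \cite[Theorem 4.1]{DS05}, and the proof of (A1) shows that $\pi_P$ is $(4K+6)$-Lipschitz. So a piece containing $v$ either lies in $B(v,D)$, or contains some $a$ with $D<d(v,a)\leq D+4K+6$ and is the only piece containing both $v$ and $a$. All such graphs are therefore admissible.
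\end{rem}

We can now state the general form of Theorem \ref{main}.

\begin{thm}\label{general} Let $(X,\cP,e)$ be admissible and let $1<p<\infty$. Suppose that $\rho:[0,\infty)\to[0,\infty)$ is non-decreasing and that maps $\psi_P:P\to\ell^p$ satisfy
\[
\rho(d(a,b))\leq\norm{\psi_P(a)-\psi_P(b)}\leq d(a,b)\qquad(P\in\cP,\ a,b\in P).
\]
For every $f$ with property $(C_p)$ there are a Lipschitz map $\phi:X\to\ell^p$ and a constant $C\geq1$ such that
\[
\min\{\rho,f\}\big(d(x,y)/C\big)\preceq\norm{\phi(x)-\phi(y)}\qquad(x,y\in X).
\]
\end{thm}

A non-negative concave function $g$ satisfies $g(t/C)\geq g(t)/C$. So when $\rho$ and $f$ are concave, as they are in \cite{Hu15} (extend them linearly between integers), the left side can be replaced by $\min\{\rho,f\}(d(x,y))$.

\subsection{Embedding small pieces}

The first map separates points that are not close to a common piece.

\begin{lem}\label{small} There is a Lipschitz map $\phi^s:X\to\ell^p$ with the following property. If $R\in\{1,2,4,\dots\}$ and no piece comes within $(L+1)R$ of both $x$ and $y$, then $\norm{\phi^s(x)-\phi^s(y)}\geq f(R)$.
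\end{lem}

\begin{proof}
With $\cU_R$ and $m$ as in (A3), define
\[
\theta_R(x)=m^{-1/p}\big(\max\{0,R-d(x,U)\}\big)_{U\in\cU_R},\qquad
\phi^s(x)=\bigoplus_{R=1,2,4,\dots}\frac{f(R)}{R}\big(\theta_R(x)-\theta_R(e)\big).
\]
The functions $\max\{0,R-d(\cdot,U)\}$ are $1$-Lipschitz, and at most $Lm$ of them are non-zero at any vertex. Hence $\norm{\theta_R(x)-\theta_R(y)}^p\leq2L\,d(x,y)^p$, and $\phi^s$ is well defined and Lipschitz by \eqref{dyadic}.

Suppose that no piece comes within $(L+1)R$ of both $x$ and $y$. At least $m$ members $U$ contain $x$. Each lies in the $LR$-neighbourhood of a piece, so $d(y,U)>R$. Therefore $\norm{\theta_R(x)-\theta_R(y)}\geq R$.
\end{proof}

\subsection{Embedding large pieces}

The second map is a smoothed version of $x\mapsto(\psi_P(\pi_Px))_{P\in\cP}$.

\begin{lem}\label{large} There is a Lipschitz map $\phi^l:X\to\ell^p$ such that, for all $x,y\in X$ and $P\in\cP$,
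\[
\norm{\phi^l(x)-\phi^l(y)}\geq\rho(d(\pi_Px,\pi_Py))-6L.
\]
\end{lem}

\begin{proof}
Fix $P$ and translate $\psi_P$ so that $\psi_P(\pi_Pe)=0$. Let $\tilde\psi$ be $0$ on $P\cap B(\pi_Pe,2L)$ and equal to $\psi_P$ on the rest of $P$. Then $\lVert\tilde\psi(a)-\psi_P(a)\rVert\leq2L$ for all $a\in P$. Define
\[
w_a(x)=\max\Big\{0,\ 1+\frac{d(x,P)}{L}-d\big(x,\pi_P^{-1}(a)\big)\Big\},\qquad
W(x)=\sum_{a\in P}w_a(x),
\]
\[
\Psi_P(x)=\frac1{W(x)}\sum_{a\in P}w_a(x)\,\tilde\psi(a).
\]
Each $w_a$ is $2$-Lipschitz, and the term $a=\pi_Px$ shows that $W(x)\geq(1+d(x,P))/L$.

Let $d(x,x')\leq1$. If $w_a(x')>0$, then $a=\pi_Pz$ for some $z$ with $d(x',z)<1+d(x',P)/L$. Thus $d(x,z)\leq3+d(x,P)/L$, and $a\in B(\pi_Px,L)$ by (A1). So the sums defining $\Psi_P(x)$ and $\Psi_P(x')$ involve only points of $B(\pi_Px,L)$. At these points $\tilde\psi$ is within $3L$ of $\psi_P(\pi_Px)$, and hence so are $\Psi_P(x)$ and $\Psi_P(x')$. In particular
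\begin{equation}\label{close}
\norm{\Psi_P(x)-\psi_P(\pi_Px)}\leq3L.
\end{equation}
Since $\sum_aw_a(x')\big(\tilde\psi(a)-\Psi_P(x')\big)=0$, we have
\[
W(x)\big(\Psi_P(x)-\Psi_P(x')\big)=\sum_a\big(w_a(x)-w_a(x')\big)\big(\tilde\psi(a)-\Psi_P(x')\big).
\]
Let $V$ bound the cardinality of balls of radius $L$. The right side has at most $V$ non-zero terms, each of norm at most $2\cdot6L$. Hence
\[
\norm{\Psi_P(x)-\Psi_P(x')}\leq\frac{12L^2V}{1+d(x,P)}.
\]

If $d(\pi_Px,\pi_Pe)\leq L$, then $\tilde\psi$ vanishes on $P\cap B(\pi_Px,L)$, so $\Psi_P(x)=\Psi_P(x')=0$. By (A2), at most $2^{j+1}L$ of the other pieces satisfy $2^j\leq1+d(x,P)<2^{j+1}$. Since $p>1$,
\[
\sum_{P\in\cP}\norm{\Psi_P(x)-\Psi_P(x')}^p\leq(12L^2V)^p\sum_{j\geq0}2^{j+1}L\,2^{-jp}<\infty.
\]
This bound is independent of $x$ and $x'$, and $\Psi_P(e)=0$ for all $P$. So $\phi^l=\bigoplus_P\Psi_P$ is well defined and Lipschitz. The lower bound follows from \eqref{close}.
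\end{proof}

\subsection{The proof of Theorem \ref{general}}

Put $\phi=\phi^s\oplus\phi^l$ and $\lambda=4L(L+1)$. Pairs with $d(x,y)<\lambda$ are absorbed by the additive constant. For any other pair, choose $R\in\{1,2,4,\dots\}$ with $\lambda R\leq d(x,y)<2\lambda R$.

If no piece comes within $(L+1)R$ of both $x$ and $y$, then Lemma \ref{small} gives
\[
\norm{\phi(x)-\phi(y)}\geq f(R)\geq f\big(d(x,y)/2\lambda\big).
\]
If some piece $P$ does, then $d(\pi_Px,\pi_Py)\geq d(x,y)-2L(L+1)R\geq d(x,y)/2$ by (A1), and Lemma \ref{large} gives
\[
\norm{\phi(x)-\phi(y)}\geq\rho\big(d(x,y)/2\big)-6L.
\]
So the theorem holds with $C=2\lambda$. \qed

\begin{cor}\label{groups} Let $G$, $H_i$ and $p$ be as in Theorem \ref{main}. For each $i$, let $\psi_i:H_i\to\ell^p$ be Lipschitz with $\norm{\psi_i(a)-\psi_i(b)}\geq\rho_i(d_{H_i}(a,b))$, where $\rho_i$ is non-negative and non-decreasing. For every $f$ with property $(C_p)$ there are a Lipschitz map $\phi:G\to\ell^p$ and a constant $C$ such that
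\[
\min\{\rho_1,\dots,\rho_k,f\}\big(d(x,y)/C\big)\preceq\norm{\phi(x)-\phi(y)}\qquad(x,y\in G).
\]
In particular, $\alpha_p^*(G)=\min_i\alpha_p^*(H_i)$.
\end{cor}

\begin{proof}
Choose a finite generating set of $G$ that contains the generators of each $H_i$, so that $d\leq d_{H_i}$ on $H_i$. The $H_i$ are undistorted \cite[Lemma 4.15]{DS05}, so the $\psi_i$ have a common Lipschitz constant $c\geq1$ with respect to $d$. Translate $\psi_i/c$ to each coset of $H_i$, and use the zero map on one-point pieces. By Propositions \ref{facts} and \ref{rhadm}, Theorem \ref{general} applies with $\rho=c^{-1}\min_i\rho_i$.

If $0<\alpha<\min_i\alpha_p^*(H_i)$, we may take $f(t)=t^\alpha$ and $\rho_i(t)=\max\{0,t^\alpha/C'-C'\}$ for some $C'$. This gives $\alpha_p^*(G)\geq\alpha$. Conversely, $\alpha_p^*(G)\leq\alpha_p^*(H_i)$ because $H_i$ is undistorted.
\end{proof}

\section{SPQR relatively hyperbolic graphs}\label{spqr}

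Hume's most general statement \cite[Theorem 5.4]{Hu15} concerns graphs in which only the geodesics to $e$ are constrained. We show that these graphs are admissible, so that his statement is also a case of Theorem \ref{general}.

In this section all geodesics end at $e$, and $\cG(x,r)$ is the set of those that start in $B(x,r)$. If $g$ meets $P$, let $g_P^+$ and $g_P^-$ be the highest and lowest vertices of $g\cap P$, and put $l_P(g)=|g_P^+|-|g_P^-|+1$. Given a constant $K$, call $P$ \emph{exposed} to $x$ if there are $r\leq d(x,P)/4$ and $g\in\cG(x,r)$ meeting $P$ such that
\[
|g_P^+|\notin\big[\,|h_Q^-|+2K,\ |h_Q^+|-2K\,\big]\quad\text{for all }h\in\cG(x,r)\text{ and }Q\in\cP\text{ with }l_Q(h)\geq5K.
\]
By definition \cite[Definition 5.2]{Hu15}, an SPQR graph satisfies the following for some $K\geq1$. (The original forms of the last two conditions are slightly stronger.)
\begin{enumerate}
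\item[(C1)] If $g$ and $h$ meet $P$, then $d(g_P^-,h_P^-)\leq K$.
\item[(C2)] Let $g$ and $h$ start at $x$ and $y$, where $d(x,y)\leq\max\{d(x,P)/4,1\}$, and let $g$ meet $P$. If $h$ meets $P$ then $d(g_P^+,h_P^+)\leq K$, and otherwise $l_P(g)\leq K$.
\item[(C3)] Each vertex lies in at least one and at most $K$ pieces.
\item[(C4)] For all $x$ and $t$, at most $K$ pieces exposed to $x$ satisfy $d(x,P)=t$ and $d(e,P)\geq3K$.
\end{enumerate}

\begin{prop} If \textup{(C1)--(C4)} hold, then $(X,\cP,e)$ is admissible.
\end{prop}

\begin{proof}
Implied constants depend only on $K$ and the degree bound. Let $e_P$ be a lowest point of $P$. By (C1), $d(g_P^-,e_P)\leq K$ for every $g$ meeting $P$. Put $\pi_Px=(\gamma_x)_P^+$ if $\gamma_x$ meets $P$, and $\pi_Px=e_P$ otherwise.

If $d(x,z)\leq\max\{d(x,P)/5,1\}$, then (C2) applies to $x$ and $z$ in either order and gives $d(\pi_Px,\pi_Pz)\leq2K$. In particular $\pi_P$ is $2K$-Lipschitz. As it fixes $P$ pointwise,
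\begin{equation}\label{near}
d(x,\pi_Px)\leq3K\,d(x,P),
\end{equation}
and (A1) follows. If $d(x,P)\leq t$ and $\pi_Px\neq e_P=\pi_Pe$, then $P$ contains a vertex of $\gamma_x\cap B(x,3Kt)$. So (C3) gives (A2).

We prove (A3) with $m=R$. The \emph{levels} of $x$ are the $R$ integers $n$ with $60KR\leq|x|-n<60KR+R$. Say that $P$ \emph{spans $n$ along $g$} if $l_P(g)\geq5K$ and $|g_P^-|-5K\leq n\leq|g_P^+|$. For each level $n$ of $x$, choose a piece $q_n(x)$ as follows.
\begin{enumerate}
\item[(a)] If $n<0$, take a fixed piece containing $e$.
\item[(b)] If $n\geq0$ and some piece spans $n$ along a geodesic in $\cG(x,2R)$, take such a piece.
\item[(c)] Otherwise take a piece containing $\gamma_x(n)$.
\end{enumerate}
Let $\cU_R$ be the family of sets $q_n^{-1}(P)$, indexed by the pairs $(n,P)$. Every vertex lies in $R$ of them. Fix $y$, and consider the pairs $(n,P)$ with $P=q_n(x)$ for some $x\in B(y,R)$. We must show that there are $O(R)$ of them. At most $3R$ values of $n$ occur, and each satisfies $|y|-n\geq59KR$. So case (a) contributes at most $3R$ pairs.

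In case (b), $P$ spans $n$ along a geodesic $g$ starting at some $x'\in B(y,3R)$. We claim that $\gamma_y$ meets $P$ and that $|\pi_Py|\geq n-K$. If $d(x',P)\geq12R$, this follows from (C2). If not, then $d(y,P)<15R$, and \eqref{near} gives $|\pi_Py|\geq|y|-45KR>n+5K\geq|e_P|$. Thus $\pi_Py\neq e_P$, and the claim follows again.

By (C1), the lowest vertex of $\gamma_y\cap P$ has height at most $n+6K$. Successive vertices of $\gamma_y\cap P$ are at most $K$ apart, by (C2) applied to subgeodesics of $\gamma_y$ with adjacent starting points. Hence $P$ meets $B(\gamma_y(n),6K)$, which leaves $O(1)$ pieces for each $n$. Taking $y=x$ also shows that $d(x,q_n(x))=O(R)$; this bound is clear in cases (a) and (c).

In case (c), $P$ does not span $n$ along $\gamma_x$, so $l_P(\gamma_x)<5K$. Therefore
\[
n\leq|\pi_Px|<n+5K\qquad\text{and}\qquad|e_P|\leq n\leq|e_P|+6K.
\]
In particular, each $P$ occurs with $O(1)$ values of $n$. Also $d(x,\pi_Px)\geq55KR$, so $d(y,P)\geq4R$ by \eqref{near}. No piece spans $n$ along a geodesic in $\cG(y,R)\subseteq\cG(x,2R)$, so $r=R$ and $g=\gamma_x$ show that $P$ is exposed to $y$. Since $d(y,P)=O(R)$, (C4) allows $O(R)$ such pieces, besides the $O(1)$ that meet $B(e,3K)$.
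\end{proof}

{\footnotesize
\begin{thebibliography}{BBF15}

\bibitem[As83]{As83} P. Assouad. Plongements lipschitziens dans $\mathbb{R}^n$. \emph{Bull. Soc. Math. France} 111 (1983), 429--448.

\bibitem[BBF15]{BBF15} M. Bestvina, K. Bromberg and K. Fujiwara. Constructing group actions on quasi-trees and applications to mapping class groups. \emph{Publ. Math. IH\'ES} 122 (2015), 1--64.

\bibitem[CD20]{CD20} I. Chatterji and F. Dahmani. Proper actions on $\ell^p$ spaces for relatively hyperbolic groups. \emph{Ann. H. Lebesgue} 3 (2020), 35--66.

\bibitem[DG07]{DG07} M. Dadarlat and E. Guentner. Uniform embeddability of relatively hyperbolic groups. \emph{J. Reine Angew. Math.} 612 (2007), 1--15.

\bibitem[Dr11]{Dr11} D. Dreesen. Hilbert space compression for free products and HNN-extensions. \emph{J. Funct. Anal.} 261 (2011), 3585--3611.

\bibitem[DS05]{DS05} C. Dru\c{t}u and M. Sapir. Tree-graded spaces and asymptotic cones of groups. With an appendix by D. Osin and M. Sapir. \emph{Topology} 44 (2005), 959--1058.

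\bibitem[Gal08]{Gal08} \'S. R. Gal. Asymptotic dimension and uniform embeddings. \emph{Groups Geom. Dyn.} 2 (2008), 63--84.

\bibitem[GK04]{GK04} E. Guentner and J. Kaminker. Exactness and uniform embeddability of discrete groups. \emph{J. London Math. Soc.} 70 (2004), 703--718.

\bibitem[Hu15]{Hu15} D. Hume. Direct embeddings of relatively hyperbolic groups with optimal $\ell^p$ compression exponent. \emph{J. Reine Angew. Math.} 703 (2015), 147--172. Numbering as in arXiv:1111.6013.

\bibitem[Hu17]{Hu17} D. Hume. Embedding mapping class groups into a finite product of trees. \emph{Groups Geom. Dyn.} 11 (2017), 613--647.

\bibitem[LS05]{LS05} U. Lang and T. Schlichenmaier. Nagata dimension, quasisymmetric embeddings, and Lipschitz extensions. \emph{Int. Math. Res. Not.} (2005), no.~58, 3625--3655.

\bibitem[MS13]{MS13} J. M. Mackay and A. Sisto. Embedding relatively hyperbolic groups in products of trees. \emph{Algebr. Geom. Topol.} 13 (2013), 2261--2282.

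\bibitem[Os05]{Os05} D. Osin. Asymptotic dimension of relatively hyperbolic groups. \emph{Int. Math. Res. Not.} (2005), no.~35, 2143--2161.

\bibitem[Ro05]{Ro05} J. Roe. Hyperbolic groups have finite asymptotic dimension. \emph{Proc. Amer. Math. Soc.} 133 (2005), 2489--2490.

\bibitem[Si13]{Si13} A. Sisto. Projections and relative hyperbolicity. \emph{Enseign. Math.} 59 (2013), 165--181. arXiv:1010.4552.

\bibitem[Te11]{Te11} R. Tessera. Asymptotic isoperimetry on groups and uniform embeddings into Banach spaces. \emph{Comment. Math. Helv.} 86 (2011), 499--535.

\bibitem[Wh34]{Wh34} H. Whitney. Analytic extensions of differentiable functions defined in closed sets. \emph{Trans. Amer. Math. Soc.} 36 (1934), 63--89.

\bibitem[Yu00]{Yu00} G. Yu. The coarse Baum--Connes conjecture for spaces which admit a uniform embedding into Hilbert space. \emph{Invent. Math.} 139 (2000), 201--240.

\end{thebibliography}
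}
\end{document}
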